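\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Ev}{\mathcal{E}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Cov}{Cov}

\title{On the exact rate in the central limit theorem for\\ absolutely regular martingale difference sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to constant factors and for every $n$, the slowest possible rate in the central limit theorem for bounded, strictly stationary martingale difference sequences whose $\beta$-mixing coefficients obey a prescribed bound. If $\beta(n)\le n^{-\gamma}$, this rate is $(\log n/n)^{\gamma}$ for $\gamma<1/2$, $n^{-1/2}(\log n)^{3/2}$ for $\gamma=1/2$, and $n^{-1/2}$ for $\gamma>1/2$. The largest possible atom of the $n$-th partial sum then has order $n^{-\min(\gamma,1/2)}$. Extremal sequences with values $-1,0,1$ exist in every ergodic system of positive entropy. The method also gives the Berry--Esseen rate $n^{-1/2}$ for all bounded stationary sequences with $\sum n\beta(n)<\infty$ and positive asymptotic variance.
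\end{abstract}

\section{Introduction}

Let $T$ be an automorphism of a Lebesgue probability space $(\Omega,\mathcal F,\mu)$, and let $f$ be a bounded function such that $(f\circ T^k)$ is a martingale difference sequence with variance $\sigma^2>0$. Put
$$
S_n(f)=\sum_{k=0}^{n-1}f\circ T^k,\qquad
\Delta_n(f)=\sup_{x\in\R}\big|\mu(S_n(f)\le x\sigma\sqrt n)-\Phi(x)\big|,
$$
where $\Phi$ is the standard normal distribution function. If $T$ is ergodic, then $\Delta_n(f)\to0$ by the theorem of Billingsley and Ibragimov. For independent variables, both $\Delta_n(f)$ and the atoms of $S_n(f)$ are $O(n^{-1/2})$. Neither estimate survives for martingales, as was shown in \cite{EMV}.

\medskip\noindent
\textbf{Theorem A (El Machkouri and Voln\'y, 2004)} \emph{Suppose that $T$ is ergodic with positive entropy, and let $a_n\downarrow0$. Then some non-degenerate strong martingale difference sequence $(f\circ T^k)$ with values in $\{-1,0,1\}$ satisfies $\mu(S_n(f)=0)\ge a_n$ and $\Delta_n(f)\ge a_n/2$ for infinitely many $n$.}

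\medskip
The same paper contains a strongly mixing example, on a system built for the purpose and without a mixing rate. This leaves the question of how slow the convergence can be once the mixing rate is given.

Several upper bounds are known. Bolthausen \cite{Bo1} obtained $n^{-1/2}\log n$ for bounded martingale differences whose conditional variances add up to a constant. The cost of dropping this hypothesis is studied in \cite{Bo1}, \cite{Mou} and \cite{DMR1}. For bounded stationary martingale differences, Dedecker, Merlev\`ede and Rio \cite{DMR2} proved the rate $n^{-1/3}$ under a condition which holds when the strong mixing coefficients satisfy $\sum n\alpha(n)<\infty$. Dedecker, Merlev\`ede and Peligrad \cite{DMP}, discussing Theorem A, quote this as the best known bound for that class. For general strongly mixing sequences, the bounds of Tikhomirov \cite{Tik} miss $n^{-1/2}$ by a power of $n$ under polynomial mixing, and by a power of $\log n$ under exponential mixing (see also the discussion in \cite{LS}). The rate $n^{-1/2}$ itself is known for Harris chains \cite{Bo2}, for weakly dependent functions of i.i.d.\ sequences \cite{Jir}, and under uniform mixing \cite{Rio1}.

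\medskip\noindent
\textbf{Theorem B (Rio, 1996)} \emph{A bounded, centered, stationary sequence with positive asymptotic variance satisfies the central limit theorem with rate $n^{-1/2}$ if its uniform mixing coefficients satisfy $\sum n\phi(n)<\infty$.}

\medskip
In this paper we answer the question for the coefficients $\beta(n)$ of absolute regularity. To each sequence $b_n\downarrow0$ we attach an explicit rate $R_n$. Theorem \ref{lower} strengthens Theorem A: every ergodic system of positive entropy carries a three-valued martingale difference sequence with $\beta(n)\le b_n$ and $\Delta_n(f)\ge cR_n$ for all $n$. Theorem \ref{upper} shows that this cannot be improved, since $\beta(n)\le b_n$ always implies $\Delta_n(f)\le CR_n$. Nothing is assumed about the conditional variances or about the regularity of $(b_n)$. As a by-product, Theorem \ref{general} replaces $\phi(n)$ in Theorem B by the smaller coefficient $\beta(n)$.

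\section{Main results}

A stationary process $(X_k)_{k\in\Z}$ is a martingale difference sequence if $E(X_k\mid X_j,\,j<k)=0$. It is a strong martingale difference sequence if $E(X_k\mid X_j,\,j\ne k)=0$. For two random elements $A$ and $B$, let $\beta(A,B)$ be the total variation distance (supremum over events) between their joint law and the product of their laws. We set
$$
\beta(n)=\beta\big((X_j)_{j\le0},(X_j)_{j\ge n}\big),\qquad n\ge1 .
$$
The process is absolutely regular if $\beta(n)\to0$. One has $\alpha(n)\le\beta(n)\le\phi(n)$.

Throughout, $b=(b_n)_{n\ge1}$ is a non-increasing sequence in $(0,1]$ which tends to zero. For $0<u<1$ let $b^{-1}(u)=\min\{k\ge1:b_k\le u\}$, and define
\begin{equation}\label{defR}
H(u)=\sqrt{b^{-1}(u)\log(e/u)},\qquad
R_n=\int_0^1\min\Big(1,\frac{H(u)}{\sqrt n}\Big)\,du .
\end{equation}
Integrals of an inverse mixing rate of this kind go back to Doukhan, Massart and Rio (see \cite{Rio2}). Note that $R_n\ge\max(b_n,n^{-1/2})$.

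\begin{thm}\label{lower}
Let $(\Omega,\mathcal F,\mu,T)$ be ergodic with positive entropy. For every $b$ there are a non-degenerate function $f:\Omega\to\{-1,0,1\}$ and a constant $c>0$ such that
\begin{itemize}
\item $(f\circ T^k)$ is a martingale difference sequence with $\beta(n)\le b_n$ for all $n\ge1$;
\item for all $n\ge1$,
\begin{equation}\label{low-local}
\mu(S_n(f)=0)\ge c\,b_{4n}
\end{equation}
and
\begin{equation}\label{low-central}
\Delta_n(f)\ge c\,R_n .
\end{equation}
\end{itemize}
If \eqref{low-central} is weakened to $\Delta_n(f)\ge c\,b_{4n}$, the process can be taken to be a strong martingale difference sequence.
\end{thm}

\begin{rem}{\em
Given $a_n\downarrow0$, take $b_n=\min(1,a_{\lfloor n/4\rfloor}^{1/2})$. The last assertion then gives the conclusions of Theorem A for all large $n$, with a process which is also absolutely regular. Thus Theorem \ref{lower} contains Theorems 1 and 3 of \cite{EMV}.}
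\end{rem}

The next result is the converse.

\begin{thm}\label{upper}
Let $(f\circ T^k)$ be a martingale difference sequence with $\sigma^2=E(f^2)>0$, $|f|\le M\sigma$ and $\beta(n)\le b_n$ for all $n\ge1$. Then
\begin{equation}\label{up-central}
\Delta_n(f)\le C\,R_n,\qquad n\ge1,
\end{equation}
where $C$ depends only on $M$. Moreover,
\begin{equation}\label{up-local}
Q_n(f):=\sup_{y\in\R}\mu(|S_n(f)-y|\le\sigma)\le C'\big(b_{\lfloor n/4\rfloor}+n^{-1/2}+R_n^{4/3}\big),\qquad n\ge4,
\end{equation}
where $C'$ depends only on $M$ and $b$.
\end{thm}

\begin{rem}{\em
Consider the class of bounded stationary martingale difference sequences with $\beta(n)\le b_n$. By the two theorems, the rate $n^{-1/2}$ holds throughout this class if and only if $\int_0^1H(u)\,du<\infty$. Chebyshev's inequality always gives $Q_n(f)\ge cn^{-1/2}$. Evaluating \eqref{defR}, we therefore obtain the following exact orders for the worst case in the class.
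\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|c|c}
$b_n$ & $\Delta_n(f)$ & $Q_n(f)$\\ \hline
$(\log en)^{-\gamma}$, $\gamma>0$ & $(\log n)^{-\gamma}$ & $(\log n)^{-\gamma}$\\
$n^{-\gamma}$, $0<\gamma<1/2$ & $n^{-\gamma}(\log n)^{\gamma}$ & $n^{-\gamma}$\\
$n^{-1/2}$ & $n^{-1/2}(\log n)^{3/2}$ & $n^{-1/2}$\\
$n^{-\gamma}$, $\gamma>1/2$ & $n^{-1/2}$ & $n^{-1/2}$
\end{tabular}
\end{center}}
\end{rem}

\begin{rem}{\em
The last assertion of Theorem \ref{lower} would be false with \eqref{low-central}. Indeed, the law of a strong martingale difference sequence with values in $\{-1,0,1\}$ is invariant under a change of sign of any one coordinate. Given $V=X_1^2+\dots+X_n^2$, the $n$-th partial sum is thus a simple random walk at time $V$. Apply the Berry--Esseen theorem on $\{V\ge EV/2\}$ and expand $v\mapsto\Phi(x/\sqrt v)$ to second order at $v=1$. This gives $\Delta_n(f)=O(n^{-1/2}+n^{-2}\mathrm{Var}\,V)$, which is $O(n^{-\min(\gamma,1/2)})$ if $\beta(n)\le n^{-\gamma}$.}
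\end{rem}

Our last result does not require the martingale property.

\begin{thm}\label{general}
Let $f$ be bounded and centered. Assume that $(f\circ T^k)$ satisfies $\sum_{n\ge1}n\beta(n)<\infty$ and that $\sigma^2:=\sum_{k\in\Z}E(f\cdot f\circ T^k)>0$. Then, with this value of $\sigma$,
$$
\Delta_n(f)=O(n^{-1/2}).
$$
\end{thm}

\begin{rem}{\em
Theorem \ref{lower} holds a fortiori with $\alpha(n)$ in place of $\beta(n)$. The proofs of Theorems \ref{upper} and \ref{general} rest on coupling, and we do not know whether these two theorems hold for $\alpha(n)$.}
\end{rem}

\section{Proofs}

We write $(X_k)$ for the process, $S_n=X_1+\dots+X_n$ and $\Delta_n$ for $\Delta_n(f)$. The variable $\Nn$ is standard normal. The notation $A\lesssim B$ means $A\le CB$; the dependence of the constants is specified in each subsection.

\subsection{Proof of Theorem \ref{lower}}

As in \cite{EMV}, we switch off an i.i.d.\ sequence on long intervals. Here this is done just after a moderately large upward deviation, which produces the logarithm in \eqref{defR}. Letting the conditional law depend on a past partial sum is an idea from the non-stationary examples of \cite{Bo1} and \cite{Mou}.

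Fix $a\in(0,1/2]$ such that the entropy of the vector $(a/2,1-a,a/2)$ is at most that of $T$. Implicit constants in this subsection depend only on $a$. Let $(U_j)_{j\in\Z}$ be independent and uniform on $(0,1)$, and set
$$
\eta_j=\one_{\{U_j>1-a/2\}}-\one_{\{U_j\le a/2\}},\qquad \Sigma_j=\eta_1+\dots+\eta_j .
$$

\begin{lem}\label{moderate}
There are $c_1>0$ and $u_1\in(0,1)$ such that $\P\big(\Sigma_\ell\ge c_1\sqrt{\ell\log(e/u)}\big)\ge\sqrt u$ whenever $u\le u_1$ and $\ell\ge\log(e/u)$.
\end{lem}

\noindent\textbf{Proof.} By the central limit theorem there is $p\in(0,1/2]$ with $\P(\Sigma_j\ge p\sqrt j)\ge p$ for all $j\ge1$. Let $k=\lfloor\log u/(2\log p)\rfloor$. For small $u$ we have $\log(e/u)\lesssim k\le\ell$. Cut $[1,\ell]$ into $k$ blocks of length at least $\ell/(2k)$. With probability at least $p^k\ge\sqrt u$, each block sum is at least $p\sqrt{\ell/(2k)}$, and then $\Sigma_\ell\ge p\sqrt{k\ell/2}$. $\quad\Box$

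\medskip
Put
$$
\ell(u)=\lfloor b^{-1}(u)/2\rfloor,\qquad h(u)=c_1\sqrt{\ell(u)\log(e/u)},\qquad q(u)=\P(\Sigma_{\ell(u)}\ge h(u)),
$$
and $\U=\{u\le u_0:\ell(u)\ge\log(e/u)\}$. We often omit the argument $u$. Let $\varepsilon\in(0,1/2)$ be a number to be fixed later. By Lemma \ref{moderate} we can choose $u_0\in(0,u_1]$ so small that
\begin{equation}\label{eps}
\int_\U\frac{du}{q(u)}\le\varepsilon\qquad\text{and}\qquad\sqrt{\ell}\le\varepsilon h\ \text{ on }\U .
\end{equation}
Let $\Pi$ be a Poisson process on $\Z\times\U$, independent of $(U_j)$, with intensity
$$
\lambda(\{t\}\times du)=\frac{du}{4\ell(u)q(u)} .
$$
A point $(t,u)$ has the \emph{window} $(t-\ell,t]$ and the \emph{zone} $(t,t+\ell]$, both intervals of integers. It is \emph{active} if the sum of the $\eta_j$ over its window is at least $h$. By \eqref{eps}, the points whose zone contains a given site have $\lambda$-measure at most $\varepsilon$. Let $I_k=1$ if $k$ lies in the zone of an active point of $\Pi$, let $I_k=0$ otherwise, and define
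$$
X_k=\eta_k(1-I_k).
$$
This process is stationary. Since $I_k$ is a function of $\Pi$ and $(U_j)_{j<k}$, it is a martingale difference sequence. Its variance $\sigma^2=a(1-EI_0)$ lies in $[a(1-\varepsilon),a]$.

\medskip\noindent\emph{The mixing coefficients}

\medskip\noindent
Define $\widetilde X_k$ like $X_k$, but ignoring the points with $t<\ell$. Then $(\widetilde X_k)_{k\ge n}$ is independent of $(X_k)_{k\le0}$. It equals $(X_k)_{k\ge n}$ unless some active point of $\Pi$ satisfies $n-\ell\le t<\ell$. This condition leaves at most $2\ell$ values of $t$. It also forces $2\ell>n$, hence $u<b_n$. The expected number of such points is therefore at most $b_n/2$, and $\beta(n)\le b_n$.

We transfer the process to $\Omega$ by the route suggested in Remark 4 of \cite{EMV}, applied here to a finite partition. A finite-valued absolutely regular process is weakly Bernoulli, hence isomorphic to a Bernoulli shift \cite{FO}. The entropy of ours is at most that of $X_0$, hence at most that of $T$. By Sinai's theorem \cite{Sin}, such a Bernoulli shift is a factor of $T$. So there is a function $f$ on $\Omega$ such that $(f\circ T^k)$ has the law of $(X_k)$.

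\medskip\noindent\emph{The local estimate}

\medskip\noindent
Let $\Lambda\le1$ be the $\lambda$-measure of the set of active points whose zone contains $[1,n]$. If $u<b_{4n}$, then $\ell\ge2n$, and the zone of $(t,u)$ contains $[1,n]$ for at least $\ell/2$ values of $t$. Hence
$$
\P(S_n=0)\ge E(1-e^{-\Lambda})\ge\tfrac12E\Lambda\ge\tfrac1{16}\,|\U\cap(0,b_{4n})| .
$$
Any $u<\min(u_0,b_{4n})$ outside $\U$ satisfies $u<e^{1-2n}$. On the other hand $\P(S_n=0)\ge(1-a)^n\ge2^{-n}$. Thus $\P(S_n=0)\gtrsim\min(u_0,b_{4n})\ge u_0b_{4n}$, which is \eqref{low-local}.

For the last assertion of the theorem, declare all points active and replace $q$ by $1$. The preceding arguments are unchanged. Now $(I_k)$ is independent of $(\eta_k)$, so $(X_k)$ is a strong martingale difference sequence, and $\Delta_n\ge\P(S_n=0)/2$.

\medskip\noindent\emph{The rate in the central limit theorem}

\medskip\noindent
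We return to the first construction. Let $g^0(z)=\Phi(-1-z)$ and $L\ge1$. Multiply $g^0$ by a smooth cutoff which equals $1$ on $[-L,\infty)$ and $0$ on $(-\infty,-L-1]$. Then subtract a wide smooth bump with the same integral, placed further to the left. We obtain a function $g\le g^0$ which equals $g^0$ on $[-L,\infty)$, such that $g$ and $g'$ are bounded uniformly in $L$. Since $\int g=0$, we have $g=\psi''$ with $\psi'$ integrable. Put $g_k(z)=Eg(z+\sqrt{1-k/n}\,\Nn)$, and define $g^0_k$ likewise. Then
\begin{equation}\label{g0}
g_k(z)\le g_k^0(z)=\Phi\Big(\frac{-1-z}{\sqrt{2-k/n}}\Big),\qquad
|g_k-g_k^0|+|(g_k-g_k^0)'|\lesssim L^{-2}\ \text{ on }[-L/2,\infty).
\end{equation}
The conditional variance of $X_k$ given $\Pi$ and $(U_j)_{j<k}$ is $\sigma^2-a(I_k-EI_k)$. Lindeberg's replacement method therefore gives
\begin{equation}\label{lind}
\|\psi'\|_1\Delta_n\ge E\psi\Big(\frac{S_n}{\sigma\sqrt n}\Big)-E\psi(\Nn)
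=-\frac a{2\sigma^2n}\sum_{k=1}^n\Cov\Big(I_k,g_k\Big(\frac{S_{k-1}}{\sigma\sqrt n}\Big)\Big)+O(n^{-1/2}).
\end{equation}

Fix $k$ and write $W=S_{k-1}/(\sigma\sqrt n)$. Let $\pi=(t,u)$ be a point whose zone contains $k$. Let $B$ be the set of points $(t',u')$ with $u'>u$ whose zone contains $k$; for these, $\ell(u')\le\ell(u)$. Let $\eta'$ be independent of $\Pi$, with the law of $\eta$ conditioned on $\pi$ being active. Define $I'_j$ and $W'$ like $I_j$ and $W$, but from $\eta'$ and $(\Pi\setminus B)\cup\{\pi\}$. Finally put
$$
\varpi=\exp\big(-\lambda\{\text{points of $B$ active for }\eta'\}\big)\in[1-\varepsilon,1],\qquad
d(k,t,u)=E\big[\varpi\,(g_k(W')-Eg_k(W))\big].
$$
Decompose the event $\{I_k=1\}$ according to the active point of $\Pi$ with largest $u$ whose zone contains $k$. Mecke's formula \cite[Theorem 4.1]{LP} and the independence of $\Pi\cap B$ and $\Pi\setminus B$ give
$$
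\Cov(I_k,g_k(W))=\int_\U\frac1{4\ell}\sum_{t=k-\ell}^{k-1}d(k,t,u)\,du .
$$
Let $\bar d(u)$ be the average of $d(k,t,u)$ over $1\le k\le n$ and $k-\ell\le t<k$. Then \eqref{lind} becomes
\begin{equation}\label{lind2}
\|\psi'\|_1\Delta_n\ge-\frac a{8\sigma^2}\int_\U\bar d(u)\,du+O(n^{-1/2}).
\end{equation}

\begin{lem}\label{sign}
One can choose $L$, $\varepsilon$ and $c_2>0$ so that $\bar d(u)\le-c_2\min(1,h(u)/\sqrt n)$ for all large $n$ and all $u\in\U$.
\end{lem}

\noindent\textbf{Proof.} Take $\eta'_j=\eta_j$ outside the window $V$ of $\pi$. On $V$, generate the $\eta'_j$ from left to right, applying to $U_j$ the quantile function of the conditional law given the earlier values. This law is the law of $\eta_j$ weighted by a non-decreasing function, so $\eta'_j\ge\eta_j$.

Let $K=\sum_V(\eta'_j-\eta_j)$. Since $\sum_V\eta'_j\ge h$, Chebyshev's inequality and \eqref{eps} give $\P(K<h/2)\le4\varepsilon^2$. Hoeffding's inequality gives $\P(\sum_V\eta'_j>z)\le u^{-1/2}e^{-z^2/(2\ell)}$ for $z>0$, so $\|K\|_2\lesssim h$. We distinguish two cases, using a small $\delta\in(0,1/4)$.

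\emph{Case $\ell\le\delta n$.} Put $y=\min(1,h/\sqrt n)$. By \eqref{eps}, $\sqrt{\ell/n}\le(\varepsilon+\sqrt\delta)y$. We have $W'=W+P-Q$, where
$$
\sigma\sqrt n\,P=\sum_{1\le j<k}(\eta'_j-\eta_j)(1-I'_j)\in[0,K],\qquad
\sigma\sqrt n\,Q=\sum_{1\le j<k}\eta_j(I'_j-I_j).
$$
The terms of the second sum are martingale differences and vanish for $j\le t-\ell$. Hence $\|Q\|_2\lesssim\sqrt{\ell/n}$. The weight $\varpi$ is a function of $(U_j)_{k-2\ell\le j<k}$, so it is independent of $(X_j)_{j<k-2\ell}$. Hence $|\Cov(\varpi,g_k(W))|\lesssim\sqrt{\ell/n}$. By \eqref{g0} and the Cauchy--Schwarz inequality,
$$
E\big|(g_k-g_k^0)(W+P)-(g_k-g_k^0)(W)\big|\lesssim E\big[\min(1,P)(\one_{\{W<-L/2\}}+L^{-2})\big]\lesssim y/L .
$$
Altogether,
$$
d(k,t,u)=E\big[\varpi\,(g^0_k(W+P)-g_k^0(W))\big]+O\big((\varepsilon+\sqrt\delta+1/L)\,y\big).
$$
The variable under the expectation is never positive, because $g^0_k$ decreases.

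Suppose now that $k\ge2\ell$, which is true for at least half of the values of $k$. Then $V\subset[1,k)$. For $j\in V$, the equality $I'_j=1$ requires that $j$ lie in the zone of a point of $\Pi$. This event has probability at most $\varepsilon$ and is independent of $(U_i)$. So $E(K-\sigma\sqrt nP)\le\varepsilon EK\lesssim\varepsilon h$. For small $\varepsilon$ we thus have $|W|\le2$ and $P\ge y/4$ with probability at least $1/2$. By \eqref{g0}, the expectation above is then at most $-cy$, with $c>0$ absolute. Consequently
\begin{equation}\label{case1}
\bar d(u)\le\big(-c/2+O(\varepsilon+\sqrt\delta+1/L)\big)\,y .
\end{equation}

\emph{Case $\ell>\delta n$.} Put $t_+=\max(t,0)$. Since $I'_j=1$ on $(t,k)$ and $\eta'\ge\eta$,
$$
\sigma\sqrt n\,W'\ge\Sigma_{t_+}-\sum_{1\le j\le t_+}\eta_jI'_j,\qquad
\sigma\sqrt n\,W=\Sigma_{k-1}-\sum_{1\le j<k}\eta_jI_j .
$$
Both subtracted sums have $L^2$ norm at most $\sqrt{\varepsilon n}$. We use \eqref{g0}, the monotonicity of $g^0_k$, and Lindeberg's estimate for smooth functions of the i.i.d.\ sums $\Sigma_j$. This yields
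$$
d(k,t,u)\le\Phi\Big(\frac{-1}{\sqrt{2-(k-t_+)/n}}\Big)-\Phi\Big(\frac{-1}{\sqrt2}\Big)+O(\sqrt\varepsilon+1/L+n^{-1/2}).
$$
The difference of the two values of $\Phi$ is at most $-c'(k-t_+)/n$. The average of $k-t_+=\min(k,k-t)$ is at least a constant times $\delta n$. Hence, with $c''>0$ absolute,
\begin{equation}\label{case2}
\bar d(u)\le-c''\delta+O(\sqrt\varepsilon+1/L+n^{-1/2}).
\end{equation}
In \eqref{case1} and \eqref{case2} we first take $\delta$ small, then $\varepsilon$ and $1/L$ small, and finally $n$ large. $\quad\Box$

\medskip
On $\U$ we have $h\gtrsim H$. Outside $\U$ the function $H$ is integrable: it is bounded on $(u_0,1)$, and $H(u)\le2\log(e/u)$ when $\ell(u)<\log(e/u)$. So \eqref{lind2} and Lemma \ref{sign} give $\Delta_n\ge c_3R_n-c_4n^{-1/2}$ for all $n$, with $c_3,c_4>0$ independent of $n$. Since $S_n$ is integer valued, also $\Delta_n\gtrsim n^{-1/2}$. These two inequalities imply \eqref{low-central}, and Theorem \ref{lower} is proved. $\quad\Box$

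\subsection{Proof of Theorem \ref{upper}}

By stationarity, the law of $S_n$ can be computed by averaging over many intervals of length $n$. We cut the process into independent pieces at two sites common to all these intervals. With high probability this translates all the sums by the same random amount. Since the sums are spread out, the translation has little effect on the average.

Assume that $\sigma=1$ and $n\ge4$. Unless otherwise stated, constants depend only on $M$. Put
$$
R=R_n,\qquad w=R\sqrt n\in[1,\sqrt n],\qquad s=\tfrac9{10},\qquad
\omega(\xi)=\int_0^1\min(1,|\xi|H(u))\,du,\qquad\varphi_j(\xi)=Ee^{i\xi S_j}.
$$
We have $H\ge1$, and $H\ge\sqrt j$ on $(0,b_j)$. Hence
\begin{equation}\label{basic}
\beta(j)\le w/\sqrt j\quad(1\le j\le n),\qquad\min(1,|\xi|)\le\omega(\xi)\le w\max(|\xi|,n^{-1/2}).
\end{equation}

We use the maximal coupling of Goldstein \cite{Gol} and Berbee \cite{Ber}; see also \cite[Chapter 5]{Rio2}.

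\medskip\noindent
\textbf{Proposition (maximal coupling)} \emph{Let $A$ and $B=(B_j)_{j\ge1}$ be finite or infinite real random sequences. There is a sequence $B^*$, a function of $A$, $B$ and an independent uniform variable, which has the law of $B$, is independent of $A$, and satisfies, for all $k\ge1$,}
$$
\P(B_j\ne B_j^*\text{ for some }j\ge k)=\beta\big(A,(B_j)_{j\ge k}\big).
$$

In our applications, $A$ and $B$ are adjacent blocks of $(X_k)$, and $B$ is read away from $A$, either forwards or backwards. The probability above is then at most $\beta(k)$.

\begin{lem}\label{displacement}
In this situation $D^*=\sup_j|\sum_{k\le j}(B_k-B_k^*)|$ satisfies $E\min(1,|\xi|D^*)\lesssim\omega(\xi)$.
\end{lem}

\noindent\textbf{Proof.} Let $k=b^{-1}(u)$. Outside an event of probability at most $u$, only the first $k$ terms of $B$ and $B^*$ can differ. Azuma's maximal inequality gives $\P(\max_{j\le k}|S_j|>\sqrt2MH(u))\le2u/e$, and backward partial sums are differences of two forward ones. Hence $\P(D^*>6MH(u))\le3u$. The lemma follows by integrating the quantile function of $D^*$. $\quad\Box$

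\medskip\noindent\emph{The characteristic functions}

\medskip\noindent
Let $\zeta_k=X_k^2-1$. For $|\xi|\le1$,
\begin{equation}\label{taylor}
e^{i\xi X_k}-e^{-\xi^2/2}-i\xi X_k=-\tfrac12\xi^2\zeta_k+O(|\xi|^3).
\end{equation}
Lemma \ref{displacement}, with $A=X_k$ and $B=(X_{k-1},\dots,X_1)$, gives $|E(\zeta_ke^{i\xi S_{k-1}})|\lesssim\omega(\xi)$. By the martingale property, $|\varphi_k(\xi)-e^{-\xi^2/2}\varphi_{k-1}(\xi)|\lesssim\xi^2\omega(\xi)$. Iterating, we get
\begin{equation}\label{first}
|\varphi_j(\xi)-e^{-j\xi^2/2}|\lesssim\min(1,j\xi^2)\,\omega(\xi),\qquad|\xi|\le1 .
\end{equation}
This bound does not decay in $j$. Averaging over intervals provides the decay.

\begin{lem}\label{decay}
There is $c_0\in(0,1)$ with the following property. Let $0<\omega(\xi)\le c_0$ and $y_j=\min(|\xi|,c_0/w)\sqrt j$. Then, for $1\le j\le n$,
\begin{equation}\label{decay1}
|\varphi_j(\xi)|\le2y_j^{-s}.
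\end{equation}
If moreover $n^{-1/2}\le|\xi|\le c_0/w$, then
\begin{equation}\label{decay2}
|\varphi_j(\xi)|\lesssim y_j^{-2s}+(w|\xi|)^{1/2}y_j^{-s}.
\end{equation}
\end{lem}

\noindent\textbf{Proof.} Suppose first that $y_j^s\le16$. Then \eqref{decay2} is trivial. For small $c_0$, \eqref{first} gives $|\varphi_j|\le e^{-y_j^2/2}+1/16\le2y_j^{-s}$.

Now let $y_j^s>16$, and assume \eqref{decay1} for smaller indices. Then $j>256$, so $p=\lfloor j/3\rfloor\ge j/4$. Couple $(X_k)_{k\ge1}$ with a copy $(X^*_k)_{k\ge1}$ independent of $(X_k)_{k\le0}$, and set
$$
\Gamma=\frac1p\sum_{t=p+1}^{2p}\exp\Big(i\xi\sum_{t-j<k\le0}X_k+i\xi\sum_{0<k\le t}X^*_k\Big),\qquad D'=\sum_{k=1}^p(X_k-X_k^*).
$$
The same average without stars has expectation $\varphi_j$. Outside an event of probability at most $\beta(p)$, it equals $e^{i\xi D'}\Gamma$. Therefore
$$
|\varphi_j|\le|E\Gamma|+\|e^{i\xi D'}-1\|_2\,\|\Gamma\|_2+2\beta(p).
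$$
By independence and the induction hypothesis,
$$
|E\Gamma|\le\max_{p<t\le2p}|\varphi_{j-t}\varphi_t|\le16y_j^{-2s},\qquad
\|\Gamma\|_2^2=\frac1{p^2}\sum_{t,t'}|\varphi_{|t-t'|}|^2\le\frac2p\sum_{k=0}^{p-1}|\varphi_k|^2\lesssim y_j^{-2s}.
$$
The last step uses $s<1$ and $1\le y_j^2\le j$. With Lemma \ref{displacement} and \eqref{basic} we obtain
$$
|\varphi_j|\le16y_j^{-2s}+C\omega(\xi)^{1/2}y_j^{-s}+4w/\sqrt j,
$$
where $C$ does not depend on $c_0$. Here $16y_j^{-2s}\le y_j^{-s}$ and $w/\sqrt j\le c_0/y_j$, so \eqref{decay1} follows if $c_0$ is small. Under the additional hypothesis we have $\omega(\xi)\le w|\xi|\le1$ and $w/\sqrt j=w|\xi|/y_j$, which gives \eqref{decay2}. $\quad\Box$

\medskip\noindent\emph{Three independent pieces}

\medskip\noindent
Let $m=\lfloor n/4\rfloor$, and put $X_k^\circ=X_k$ for $k\le0$. Let $(X^\circ_k)_{1\le k\le m}$ be the coupled copy of $(X_k)_{1\le k\le m}$ which is independent of $(X_k)_{k\le0}$. Let $(X^\circ_k)_{k>m}$ be the coupled copy of $(X_k)_{k>m}$ which is independent of $(X_k)_{k\le m}$. We use independent uniform variables for the two couplings, so the three pieces of $X^\circ$ are independent. A superscript $\circ$ marks a quantity computed from $X^\circ$.

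Write $\Av$ for the average over $2m<t\le3m$, and set
$$
W_t=\sum_{t-n<k\le t}X_k,\qquad Y=\sum_{k=1}^mX_k^\circ,\qquad D=\sum_{k=1}^{2m}(X_k-X^\circ_k),\qquad
\Ev=\{X_k=X_k^\circ\text{ for all }k>2m\}.
$$
Each $W_t$ has the law of $S_n$, and $W_t=W_t^\circ+D$ on $\Ev$. By \eqref{basic} and Lemma \ref{displacement},
\begin{equation}\label{DE}
\P(\Ev^c)\le\beta(m)\lesssim R,\qquad E\min(1,|D|/\rho)\lesssim w/\rho\quad(0<\rho\le\sqrt n).
\end{equation}
Esseen's concentration inequality \cite[Chapter III]{Pet} states that $\P(|Y-y|\le\rho)\lesssim\rho\int_{|\xi|\le1/\rho}|\varphi_m(\xi)|\,d\xi$. With \eqref{decay1} it gives
\begin{equation}\label{conc}
\sup_y\P(|Y-y|\le\rho)\lesssim(\rho/\sqrt n)^s,\qquad\rho\ge w .
\end{equation}
Indeed, this is direct for $w/c_0\le\rho\le\sqrt n$ and trivial for $\rho>\sqrt n$. The remaining values follow by monotonicity.

From now on $r$ denotes a \emph{scale}, that is, one of the numbers $2^{-k}\sqrt n$ with $k\ge0$, and we write $x=r/\sqrt n$.

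\begin{lem}\label{shift}
Let $\kappa$ be a function with $|\kappa|\lesssim r$ which vanishes for $|\xi|>2/r$. Let $\Gamma(\xi)$ be a continuous random function, independent of $Y$, with $\|\Gamma(\xi)\|_2\le\delta$ wherever $\kappa(\xi)\ne0$. Then $G(z)=\int\kappa(\xi)\Gamma(\xi)e^{i\xi z}d\xi$ satisfies
\begin{itemize}
\item[(i)] $\|\sup_z|G(z)|\,\|_2\lesssim\delta$;
\item[(ii)] $E|G(Y+D)|\lesssim\max(x,R)^{s/2}\,\delta$;
\item[(iii)] $E|G(Y+D)-G(Y)|\lesssim(R/x)^{1/2}x^{s/2}\,\delta$, provided that $x\ge R$.
\end{itemize}
\end{lem}

\noindent\textbf{Proof.} Assertion (i) follows from Minkowski's inequality. Let $J=|G|^2+r^2|G'|^2+r^4|G''|^2$. By Plancherel's theorem, $E\int J\lesssim r\delta^2$. Sobolev's inequality on an interval gives $|G(z)|^2+r^2|G'(z)|^2\lesssim r^{-1}\int_{z-r}^{z+r}J$. Put
$$
G^*(\rho)=\sup_{|z|\le\rho}\big(|G(Y+z)|+r|G'(Y+z)|\big),\qquad\rho_0=\max(r,w).
$$
Since $J$ and $Y$ are independent, \eqref{conc} gives, for $\rho\ge\rho_0$,
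$$
EG^*(\rho)^2\lesssim\frac1r\int EJ(y)\,\P(|Y-y|\le2\rho)\,dy\lesssim(\rho/\sqrt n)^s\delta^2 .
$$
Let $\rho$ run over the numbers $2^k\rho_0\le\sqrt n$, $k\ge0$. Split $\{|D|>\rho_0\}$ into the events $\{\rho<|D|\le2\rho\}$, with the last one replaced by $\{|D|>\rho\}$. Apply the Cauchy--Schwarz inequality on each event, using (i) on the last one. We get
\begin{equation}\label{far}
E\big[|G(Y+D)|+|G(Y)|;\,|D|>\rho_0\big]\lesssim\delta\sum_\rho\P(|D|>\rho)^{1/2}(\rho/\sqrt n)^{s/2}.
\end{equation}
By \eqref{DE} and $s<1$, this is $\lesssim(w/\rho_0)^{1/2}(\rho_0/\sqrt n)^{s/2}\delta$.

On $\{|D|\le\rho_0\}$ we have $|G(Y+D)|\le G^*(\rho_0)$, which completes the proof of (ii). If $x\ge R$, then $\rho_0=r$, and on the same event
\begin{equation}\label{near}
|G(Y+D)-G(Y)|\le\min(1,|D|/r)\,G^*(r).
\end{equation}
The Cauchy--Schwarz inequality and \eqref{DE} now give (iii). $\quad\Box$

\medskip
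We first apply the lemma to $\Gamma_0(\xi)=\Av e^{i\xi(W^\circ_t-Y)}$. As in the proof of Lemma \ref{decay}, $\|\Gamma_0\|_2^2\le\frac2m\sum_{j=0}^{m-1}|\varphi_j|^2$. So \eqref{decay1} gives
\begin{equation}\label{Gamma0}
\|\Gamma_0(\xi)\|_2\lesssim\max(x,R)^s\qquad\text{if }|\xi|\ge1/(2r)\text{ and }\omega(\xi)\le c_0 .
\end{equation}

\medskip\noindent\emph{The local estimate}

\medskip\noindent
In this paragraph constants may also depend on $b$. Choose $\xi_0\in(0,1)$ with $\omega(\xi_0)\le c_0$. A multiple of a Fej\'er kernel provides a function $\psi(z)=\int\kappa(\xi)e^{i\xi z}d\xi\ge\one_{\{|z-y|\le1\}}$, where $|\kappa|\lesssim1$ and $\kappa$ is supported in $[-\xi_0,\xi_0]$. Then
$$
\P(|S_n-y|\le1)\le E\Av\psi(W_t)\lesssim\beta(m)+E\Av\psi(W_t^\circ+D).
$$
Split $\kappa$ into its restrictions to $\{|\xi|\le2/\sqrt n\}$, attached to the scale $\sqrt n$, and to the sets $\{1/r<|\xi|\le2/r\}$, for the scales $1<r<\sqrt n$. Apply Lemma \ref{shift}(ii) to $r$ times each piece, with $\Gamma=\Gamma_0$. We take $\delta=1$ for the first piece and use \eqref{Gamma0} for the others. Since $3s/2=27/20$,
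$$
E\Av\psi(W_t^\circ+D)\lesssim\sum_{1<r\le\sqrt n}\frac{x^{27/20}+R^{27/20}}r\lesssim n^{-1/2}+R^{4/3}.
$$
This proves \eqref{up-local}.

\medskip\noindent\emph{The rate in the central limit theorem}

\medskip\noindent
Since $\Delta_n\le1$, we may assume that $R$ is smaller than any given constant. This also disposes of $n<4$. Let $r_1$ be the smallest scale with $x\ge R^{2/3}$, and let $r_2$ be the smallest scale with $x\ge2R/c_0$. Then $r_2\le r_1\le\sqrt n/2$.

Fix a smooth even function $\chi$ with $\one_{[-1,1]}\le\chi\le\one_{[-2,2]}$. Let $\theta$ be the bounded function with $\theta(-\infty)=0$ and $\theta'(z)=\frac1{2\pi}\int\chi(\xi)e^{i\xi z}d\xi$. For $y\in\R$ put $\theta_r(z)=\theta((z-y)/r)$. Convolution with $\theta'$ leaves unchanged the Fej\'er kernel with spectrum in $[-1,1]$. So the smoothing lemma \cite[XVI.3]{Fel} gives
$$
\Delta_n\lesssim\sup_y\big|E\theta_{r_2}(S_n)-E\theta_{r_2}(\sqrt n\Nn)\big|+R .
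$$
All the estimates below are uniform in $y$. Write $\theta_{r_2}=\theta_{\sqrt n}+\sum_{r_2\le r<\sqrt n}\psi_r$, where
$$
\psi_r(z)=\theta_r(z)-\theta_{2r}(z)=\int\kappa_r(\xi)e^{i\xi z}d\xi,\qquad
\kappa_r(\xi)=e^{-i\xi y}\,\frac{\chi(r\xi)-\chi(2r\xi)}{2\pi i\xi}.
$$
We have $|\kappa_r|\le r$, and $\kappa_r$ is supported in $\{1/(2r)\le|\xi|\le2/r\}\subset\{n^{-1/2}\le|\xi|\le c_0/w\}$. On this support $\omega(\xi)\le w|\xi|\le2R/x\le c_0$. Any sum of the $\psi_r$ over consecutive scales is bounded by $2\|\theta\|_\infty$.

By \eqref{first},
\begin{equation}\label{top}
\big|E\theta_{\sqrt n}(S_n)-E\theta_{\sqrt n}(\sqrt n\Nn)\big|\le\int_{|\xi|\le2/\sqrt n}|\varphi_n(\xi)-e^{-n\xi^2/2}|\,\frac{d\xi}{|\xi|}\lesssim R .
\end{equation}
The characteristic function of $W_t^\circ$ is $\varphi_{n-t}\varphi_m\varphi_{t-m}$, and the three indices are at least $m$. Replace the factors by Gaussian ones in turn, using \eqref{first} for the replaced factor and \eqref{decay1} for the others. This gives
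\begin{equation}\label{indep}
\sum_{r_2\le r<\sqrt n}\big|E\psi_r(W_t^\circ)-E\psi_r(\sqrt n\Nn)\big|\lesssim\sum_r\frac Rx\,x^{2s}\lesssim R .
\end{equation}
It remains to prove that
\begin{equation}\label{goal}
\big|E\Av\Psi(W_t)-E\Av\Psi(W_t^\circ)\big|\lesssim R
\end{equation}
for $\Psi=\sum_{r_2\le r<r_1}\psi_r$ (the small scales) and for $\Psi=\sum_{r_1\le r<\sqrt n}\psi_r$ (the large scales).

For the small scales, the event $\Ev^c$ contributes $O(R)$ because $\Psi$ is bounded. By Lemma \ref{shift}(iii) and \eqref{Gamma0}, the rest is at most a constant times
$$
\sum_{r<r_1}(R/x)^{1/2}x^{3s/2}=R^{1/2}\sum_{x<R^{2/3}}x^{17/20}\lesssim R^{1/2+17/30}\le R .
$$

\medskip\noindent\emph{The large scales}

\medskip\noindent
Here we subtract a martingale before applying Lemma \ref{shift}. Let $\kappa=\sum_{r_1\le r<\sqrt n}\kappa_r$. Then $|\kappa(\xi)|\le1/|\xi|$, and $\kappa$ is supported in $\{n^{-1/2}\le|\xi|\le1\}$. Put $\lambda=e^{-\xi^2/2}$, $W_{t,j}=\sum_{t-n<k\le j}X_k$ and
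$$
Z_t(\xi)=\sum_{j=2m+1}^t\lambda^{t-j}e^{i\xi(S_{j-1}-S_{2m})}\big(e^{i\xi X_j}-\lambda-i\xi X_j\big).
$$
The variable $Z_t$ depends only on $(X_k)_{k>2m}$. By telescoping,
$$
e^{i\xi W_t}=\lambda^{t-2m}e^{i\xi W_{t,2m}}+i\xi\sum_{j=2m+1}^t\lambda^{t-j}e^{i\xi W_{t,j-1}}X_j+e^{i\xi W_{t,2m}}Z_t(\xi).
$$
Multiply by $\kappa(\xi)$, integrate, and average over $t$. The three terms give a decomposition into real variables,
$$
\Av\Psi(W_t)=F+N+K,\qquad\text{and likewise}\qquad\Av\Psi(W_t^\circ)=F^\circ+N^\circ+K^\circ .
$$

The variable $F$ is an average of Gaussian smoothings of $\Psi$, so $|F|\le\|\Psi\|_\infty\lesssim1$. We have $W_{t,2m}=W^\circ_{t,2m}+D$ and $\Av\lambda^{t-2m}\lesssim1/(n\xi^2)$. By \eqref{DE},
$$
|EF-EF^\circ|\lesssim\int_{|\xi|\ge n^{-1/2}}\frac{w|\xi|}{n\xi^2}\,\frac{d\xi}{|\xi|}\lesssim R .
$$
Next, $N=\sum_{j=2m+1}^{3m}v_jX_j$, where $v_j$ is a function of $(X_k)_{k<j}$ and
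\begin{equation}\label{vj}
|v_j|\le\frac1m\sum_{p=0}^{m-1}\int_{-1}^1e^{-p\xi^2/2}d\xi\lesssim n^{-1/2}.
\end{equation}
Hence $EN=0$. Also $EN^\circ=0$, because $(X^\circ_k)_{k>m}$ is a martingale difference sequence independent of the other two pieces. To compare $K$ and $K^\circ$ we need one more lemma.

\begin{lem}\label{Z}
If $n^{-1/2}\le|\xi|\le1$, then $\|Z_t(\xi)\|_2\lesssim(w|\xi|)^{1/2}$.
\end{lem}

\noindent\textbf{Proof.} Put $e_j=e^{i\xi S_j}$, $V_j=\zeta_1+\dots+\zeta_j$ and $T_p=\sum_{j=1}^p\zeta_je_{j-1}$. Since $|E\zeta_0\zeta_k|\lesssim\beta(k)$, \eqref{basic} gives $\|V_j\|_2^2\lesssim wj^{3/2}$ for $j\le n$. Summation by parts yields
$$
T_p=V_pe_{p-1}-\sum_{j=1}^{p-1}V_j(e_j-e_{j-1}),\qquad
V_j(e_j-e_{j-1})=i\xi V_{j-1}e_{j-1}X_j+O(|\xi|+\xi^2|V_j|).
$$
The variables $V_{j-1}e_{j-1}X_j$ are orthogonal. For $p\le\xi^{-2}$ we thus have
$$
\|T_p\|_2\lesssim\max_{j\le p}\|V_j\|_2+|\xi|^{-1}\lesssim w^{1/2}|\xi|^{-3/2}.
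$$
By stationarity and the triangle inequality, the sum of $\zeta_je_{j-1}$ over any $p$ consecutive indices has $L^2$ norm $\lesssim(1+p\xi^2)w^{1/2}|\xi|^{-3/2}$. Now $\lambda^{t-j}=(1-\lambda)\sum_{p\ge t-j}\lambda^p$. So $\sum_{j=2m+1}^t\lambda^{t-j}\zeta_je_{j-1}$ is a convex combination of such sums, with mean length $O(\xi^{-2})$. Its norm is therefore $\lesssim w^{1/2}|\xi|^{-3/2}$. By \eqref{taylor}, $\|Z_t\|_2\lesssim(w|\xi|)^{1/2}+|\xi|$. $\quad\Box$

\medskip
Let $\Gamma_1(\xi)=\Av\big[e^{i\xi(W^\circ_{t,2m}-Y)}Z^\circ_t(\xi)\big]$, which is independent of $Y$. The differences $W^\circ_{t,2m}-W^\circ_{t',2m}$ depend only on the first piece of $X^\circ$, while the $Z_t^\circ$ depend only on the third. Let $r\ge r_1$, so that $R/x\le x^{1/2}$. On the support of $\kappa_r$, Lemma \ref{Z} and \eqref{decay2} give
$$
\|\Gamma_1\|_2^2\le\max_t\|Z_t\|_2^2\cdot\frac2m\sum_{j=0}^{m-1}|\varphi_j|
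\lesssim\frac Rx\Big(x^{2s}+\Big(\frac Rx\Big)^{1/2}x^s\Big)\lesssim R\,x^{3/20}.
$$
Let $G_r$ be the function of Lemma \ref{shift} built from $\kappa_r$ and $\Gamma_1$. Then $K^\circ=\sum_rG_r(Y)$, and $K$ coincides on $\Ev$ with $\widetilde K=\sum_rG_r(Y+D)$. Parts (iii) and (i) of that lemma yield
$$
E|\widetilde K-K^\circ|\lesssim\sum_rR\,x^{-\frac12+\frac9{20}+\frac3{40}}=R\sum_rx^{1/40}\lesssim R,\qquad
\|\widetilde K\|_2\lesssim R^{1/2}\sum_rx^{3/40}\lesssim R^{1/2}.
$$
Together with \eqref{DE}, the second bound gives $E[|\widetilde K|;\Ev^c]\lesssim R$ and $\P(|K|>1)\lesssim R$.

It only remains to show that $E[|K|;\Ev^c]\lesssim R$. We use a standard stopping argument. By \eqref{vj} and the boundedness of $\Psi$ and $F$, there is a constant $B$ such that $|K+N|\le B-1$ and $\sum_j(v_jX_j)^2\le B^2$. In particular,
$$
\P(|N|>B)\le\P(|K|>1)\lesssim R .
$$
Let $N_j$ denote the partial sums of $N$, and let $\nu$ be the first $j$ with $|N_j|>3B$ ($\nu=\infty$ if there is none). On $\{\nu<\infty\}$ we have $|N_\nu|\le4B$, and the conditional second moment of $N-N_\nu$ given the past up to $\nu$ is at most $B^2$. By Chebyshev's inequality, $\P(|N|>B)\ge\frac34\P(\nu<\infty)$. Therefore
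$$
E(|N|-4B)_+\le E\big[|N-N_\nu|;\,\nu<\infty\big]\le B\,\P(\nu<\infty)\lesssim R,
$$
and
$$
E[|K|;\Ev^c]\le5B\,\P(\Ev^c)+E(|N|-4B)_+\lesssim R .
$$
This establishes \eqref{goal} for the large scales, and Theorem \ref{upper} is proved. $\quad\Box$

\subsection{Proof of Theorem \ref{general}}

Assume that $\sigma=1$. Constants now depend on the process. We follow the previous proof with
$$
w=1,\qquad R=n^{-1/2},\qquad\omega(\xi)=\min(1,|\xi|).
$$
Then \eqref{basic} holds up to a constant factor. Before the treatment of the large scales, the martingale property was used only for Lemma \ref{displacement} and for \eqref{first}. We replace these two steps as follows.

In a maximal coupling, let $\tau$ be the last index at which $B$ and $B^*$ differ ($\tau=0$ if there is none). Then $\P(\tau\ge k)\le\beta(k)$, so $E\tau^2\le2\sum k\beta(k)<\infty$. Since $D^*\le2\|f\|_\infty\tau$, Lemma \ref{displacement} holds, and moreover $\|D\|_2\lesssim1$.

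Dedecker and Rio \cite{DR} proved that, for a bounded centered stationary sequence with $\sum k\alpha(k)<\infty$, the $L^1$ Wasserstein distance between the laws of $S_j$ and $\sigma\sqrt j\,\Nn$ is bounded uniformly in $j$. Hence $|\varphi_j(\xi)-e^{-j\xi^2/2}|\lesssim|\xi|$. This is \eqref{first} without the factor $\min(1,j\xi^2)$. That factor was needed only in \eqref{top}, where the integral is now directly $O(n^{-1/2})$.

Thus Lemmas \ref{decay} and \ref{shift} remain valid, and so do \eqref{Gamma0}, \eqref{top} and \eqref{indep}. Inserting $\|D\|_2\lesssim1$ in \eqref{far} and \eqref{near} improves Lemma \ref{shift}(iii) to
$$
E|G(Y+D)-G(Y)|\lesssim r^{-1}x^{s/2}\,\delta .
$$
The argument for the small scales now covers all scales. For $\Psi=\sum_{r_2\le r<\sqrt n}\psi_r$ it gives
$$
\big|E\Av\Psi(W_t)-E\Av\Psi(W_t^\circ)\big|\lesssim\beta(m)+\sum_r\frac{x^{3s/2}}r
=\beta(m)+n^{-1/2}\sum_rx^{7/20}\lesssim n^{-1/2}.
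$$
With the smoothing inequality, \eqref{top} and \eqref{indep}, this proves Theorem \ref{general}. $\quad\Box$

\end{document}
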